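# Sharp impurity-strength thresholds for topological mid-gap states in one-dimensional superlattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** An on-site impurity in a topological superlattice imitates an open boundary when its strength $F$ tends to infinity. We determine how strong it has to be. Consider a spinless chain with nearest-neighbor hopping at most $t$ and a gap of nonzero Chern number. Over one cycle of the superlattice phase, the impurity level sweeps the whole gap except for a strip of width at most $\sqrt{4t^2+F^2/4}-|F|/2$. In the cosine superlattice, the two strengths $F=\pm2t$ together sweep every gap completely. Both bounds are sharp. The underlying inequalities need no periodicity and also hold for several channels, for $Z_2$ gaps and for line defects in two dimensions. Above the sharp threshold, a count of level crossings gives the Chern number exactly. We also prove that a finite impurity supports lossless adiabatic pumping between its two sides, and we obtain a many-body bound of the optimal order $t^2/F$.

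## I. Introduction

A one-dimensional (1D) superlattice with a tunable phase $\delta$ carries Chern numbers. They appear as edge states that cross the gaps when $\delta$ is varied [1,2]. Lang and Chen [3] found numerically that a single impurity induces similar mid-gap states inside the chain, and that these approach the edge states in the limit of a strong impurity. They proposed using them to detect the topology and to pump a state across the impurity.

Later work related such states to zeros of the local Green's function. Slager *et al.* [4] derived the zeros for lattice Dirac models, and Diop *et al.* [5] showed that trivial insulators can have them too. Queiroz *et al.* [6] connected the states that survive at $F\to\infty$ to Wannier obstructions, and these "ring states" have been observed [7]. At finite strength there are results for particular classes of models, including small-period superlattices [8], a Harper ring [9], two-band insulators [10] and correlated systems [11]. Rigorous results exist for soft walls that end the crystal [12]. To our knowledge, none of these works gives a model-independent strength that is enough to bring a level to a prescribed energy.

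In this paper we find that strength, with optimal constants. It depends on the hopping at the impurity and on the distance to the band edge, and on no other feature of the superlattice. We use the known fact that edge states survive every boundary potential. Each boundary potential constrains the bulk Green's function, and optimizing over the potential gives the sharp bounds.

Section II proves the bounds and their sharpness. Section III treats detection in cold atoms, including interactions. Section IV covers $Z_2$ gaps and line defects, Sec. V treats pumping, and Sec. VI is a summary.

## II. $Z$-type superlattices with an impurity of finite strength

### A. Model and edge states

We consider an infinite chain with $N$ states per site,

$$
(H\psi)_n=V_n\psi_n-T_n\psi_{n+1}-T_{n-1}^\dagger\psi_{n-1},\qquad \psi_n\in\mathbb C^N,\quad \|T_n\|\le t. \tag{1}
$$

The operator $H=H(\delta)$ is bounded, self-adjoint and $2\pi$-periodic in $\delta$. It is continuous and piecewise $C^1$ in operator norm. The coefficients may be periodic, quasiperiodic or disordered in $n$. The *cosine model* of Ref. [3] has $N=1$, $T_n=t$ and $V_n=V\cos(2\pi\alpha n+\delta)$. An impurity adds $F\Pi_j$, where $\Pi_j$ projects onto site $j$.

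A *gap* is an interval $(E_v,E_c)$ that contains no spectrum of $H(\delta)$ for any $\delta$. Let $P$ project onto the states below it, and let $\Lambda_m$ project onto the sites $n\ge m$. The charge pumped to the right in one cycle is

$$
C=\oint j_m[P]\,d\delta,\qquad j_m[P]=\mathrm{Tr}\big(P[\Lambda_m,[P',P]]\big), \tag{2}
$$

where the prime denotes $\partial_\delta$. For a periodic chain this is the Chern number of the filled bands [13]. Since $[[P',P],P]=P'$, we have

$$
j_m[P]-j_{k}[P]=\partial_\delta\,\mathrm{Tr}\big((\Lambda_m-\Lambda_{k})P\big), \tag{3}
$$

so $C$ does not depend on $m$.

Let $H_R$ be the restriction of $H$ to $n\ge1$, and put $H_w=H_R+w\Pi_1$ for real $w$. The following lemma is the standard bulk–edge correspondence [14–16]. We recall its proof in our setting.

**Lemma 1.** For every $w$ and every $E$ in the gap, the net number of eigenvalues of $H_w(\delta)$ that descend through $E$ in one cycle is $C$.

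*Proof.* Cutting the chain is a finite-rank perturbation, so $H_w$ has discrete spectrum in the gap. Divide the cycle into finitely many arcs, on each of which some gap energy avoids this spectrum. Let $Q$ project onto the states of $H_w$ below that energy, and extend it by zero to $n\le0$. The jumps $\Delta Q$ between arcs have finite rank, and $\sum\mathrm{Tr}\,\Delta Q$ is the net downward flow.

Since $j_1[Q]=0$, integrating Eq. (3) for $Q$ gives

$$
\oint j_m[Q]\,d\delta=\sum\mathrm{Tr}\big((\Lambda_1-\Lambda_m)\Delta Q\big).
$$

As $m\to\infty$, the right side tends to the flow. By the resolvent identity and the Combes–Thomas estimate, the matrix elements of $Q-P$ and $Q'-P'$ decay exponentially with the distance from the edge. The left side therefore tends to $C$. ∎

A gap with $C\neq0$ thus has the following *edge property*: for every $E$ in the gap and every real $w$, there is a $\delta$ at which $E$ belongs to the spectrum of $H_w(\delta)$.

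### B. The thresholds

Write $G=(E-H)^{-1}$, with $N\times N$ blocks $G_{jk}$. The operator $H+F\Pi_j$ has a level at $E$ exactly when $1/F$ is an eigenvalue of $G_{jj}$.

Let $F_j^+(E)$ be the smallest strength of a repulsive impurity on site $j$ that has a level at $E$ for some $\delta$. Let $F_j^-(E)$ be the corresponding magnitude for an attractive impurity. Then

$$
\frac1{F_j^\pm(E)}=\max\Big\{0,\ \sup_\delta\sup_{\|v\|=1}\pm\langle v,G_{jj}v\rangle\Big\}. \tag{4}
$$

In a trivial gap these thresholds can be infinite, as a chain of decoupled sites shows.

**Theorem 1.** Suppose that a gap has the edge property, as it does when $C\ne0$. Then for every $E$ in the gap,

$$
F_0^+(E)\le\frac{4t^2}{E_c-E}-(E_c-E),\qquad F_0^-(E)\le\frac{4t^2}{E-E_v}-(E-E_v), \tag{5}
$$

and

$$
F_0^+(E)\,F_1^-(E)\le4t^2,\qquad F_0^-(E)\,F_1^+(E)\le4t^2. \tag{6}
$$

The proof rests on a lemma that holds at fixed $\delta$ in any gap.

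**Lemma 2.** Suppose that the gap energy $E$ is an eigenvalue of $H_w$. Then there is a unit vector $v\in\mathbb C^N$ such that, with $u=T_0v$,

$$
w=w^2\langle v,G_{11}v\rangle-\langle u,G_{00}u\rangle. \tag{7}
$$

If $w=-D/2$ with $D=E_c-E$, then $D<2\|u\|\le2t$ and

$$
\frac{\langle u,G_{00}u\rangle}{\|u\|^2}\ge\frac{D}{4t^2-D^2}. \tag{8}
$$

*Proof.* Extend the eigenvector $\psi$ by zero to $n\le0$, and put $v=\psi_1$. The vector $f=(E-H)\psi$ vanishes except for $f_0=u$ and $f_1=wv$. Since $\psi=Gf\neq0$, we have $v\ne0$, and we normalize $\|v\|=1$. On sites 0 and 1, the equation $\psi=Gf$ reads

$$
0=G_{00}u+wG_{01}v,\qquad v=G_{10}u+wG_{11}v.
$$

The first equation and $G_{10}=G_{01}^\dagger$ give $w\langle v,G_{10}u\rangle=-\langle u,G_{00}u\rangle$. Taking the inner product of the second equation with $wv$ then gives Eq. (7).

Now let $w=-D/2$ and $\tau=\|u\|$. The operator $B=G+1/D$ is nonnegative, because $H$ has no spectrum in $[E,E+D)$. Let $x$ equal $u$ on site 0 and vanish elsewhere. From $Gf=\psi$ and $\psi_0=0$ we obtain

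$$
\langle x,Bf\rangle=\frac{\tau^2}{D},\qquad 
\langle f,Bf\rangle=w+\frac{\tau^2+w^2}{D}=\frac{\tau^2-D^2/4}{D}.
$$

The second expression is nonnegative, so $\tau\ge D/2>0$. The Cauchy–Schwarz inequality for $B$ gives

$$
\frac{\tau^4}{D^2}\le\Big(\langle u,G_{00}u\rangle+\frac{\tau^2}{D}\Big)\frac{\tau^2-D^2/4}{D}.
$$

Hence $\tau>D/2$ and $\langle u,G_{00}u\rangle/\tau^2\ge D/(4\tau^2-D^2)$. Equation (8) follows from $\tau\le t$. ∎

*Proof of Theorem 1.* Apply the edge property with $w=-D/2$. Equations (4) and (8) give the first bound in (5).

Next put $p=1/F_0^+$ and $q=1/F_1^-$, and apply the edge property with $w=-s<0$. Equation (7) gives

$$
s\le qs^2+pt^2\qquad\text{for every }s>0.
$$

This forces $q>0$, and the choice $s=1/(2q)$ gives $4t^2pq\ge1$. That is the first bound in (6). The other two bounds follow on replacing $H$ by $-H$. ∎

For spinless particles the theorem describes the spectrum at each fixed strength. Define

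$$
\Delta(F)=\sqrt{4t^2+F^2/4}-|F|/2. \tag{9}
$$

**Corollary 1.** Let $N=1$, $C\neq0$ and $F>0$, and let $\delta$ run through one cycle.

(a) The level of $H+F\Pi_0$ takes every energy in $(E_v,E_c-\Delta(F)]$. The level of $H-F\Pi_0$ takes every energy in $[E_v+\Delta(F),E_c)$.

(b) The levels of $H+F\Pi_0$ and $H-(4t^2/F)\Pi_1$ together take every energy in the gap.

*Proof.* For $j=0,1$, the real function $G_{jj}(E,\delta)$ is continuous in $\delta$, and it takes both signs by Theorem 1. It therefore takes every value in $[-1/F_j^-,1/F_j^+]$. So every strength at or above threshold produces a level at $E$.

Part (a) follows because $F\ge4t^2/D-D$ is equivalent to $D\ge\Delta(F)$. For (b), Eq. (6) shows that $F<F_0^+$ implies $F_1^-<4t^2/F$. ∎

In the cosine model, moving the impurity by one site only shifts $\delta$. Both impurities in (b) can therefore sit on site 0. Moreover, the gap-labelling relation [17] states that the filling per site equals $\pm C\alpha$ modulo 1, so every gap with spectrum on both sides has $C\ne0$. Hence, **for every $\alpha$ and $V$, the levels of a single impurity of strength $\pm2t$ fill all gaps of the cosine model.**

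### C. Sharpness

**Proposition 1.**

(a) For every $0<D<2t$, the first bound in (5) is an equality for some chain with $N=1$, $C=1$ and $E_c-E=D$.

(b) Every pair of positive numbers with $F_+F_-=4t^2$ occurs as $F_0^\pm=F_1^\pm=F_\pm$ for some chain with $N=1$ and $C=1$.

(c) In the cosine model with $\alpha=1/3$, both thresholds $F_0^\pm(-V/2)$ tend to $2t$ as $V/t\to\infty$.

*Proof.* For (a) and (b) we use fully dimerized Rice–Mele cycles [18]. Let $E-V_n$ equal $y_A$ on even sites and $y_B$ on odd sites. Choose a path with $y_Ay_B<t^2$ that leads from the quadrant $y_A>0>y_B$ to the quadrant $y_A<0<y_B$. The cycle has four steps:

1. Follow the path with hopping $t$ on the bonds $(2m,2m+1)$ and zero on the others.
2. Turn these bonds off, and then turn the other bonds on.
3. Follow the path backwards.
4. Exchange the bonds again in the same way.

At all times the chain consists of dimers with hopping $J\in[0,t]$ and one level on each side of $E$. The filled orbital moves by one cell, so $C=1$. The local Green's functions are

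$$
1/G_{00}=y_A-J^2/y_B,\qquad 1/G_{11}=y_B-J^2/y_A. \tag{10}
$$

(a) Take $(y_A,y_B)=(t^2/b-D,\;b-D)$ for $D/4\le b\le4t^2/D$. Here $y_Ay_B\le t^2-D(2t-D)<t^2$. Extend each end of the path by lowering its negative coordinate from $-3D/4$ to $-D$.

Throughout the cycle $(y_A+D)(y_B+D)\le J^2$, with equality on the curved part. Hence the minimum of the upper level is $E_c=E+D$. On the curved part,

$$
1/G_{00}=\frac{t^2}{b}+\frac{t^2}{D-b}-D.
$$

This is negative for $b>D$. For $b<D$ its minimum is $4t^2/D-D$, attained at $b=D/2$. On the rest of the cycle, Eq. (10) shows that $1/G_{00}$ is negative or at least $4t^2/D-D$.

(b) Take $(y_A,y_B)=s(F_+,-F_-)/2$ with $s$ decreasing from 2 to 0, followed by $s(-F_-,F_+)/2$ with $s$ increasing from 0 to 2. On this path the two quantities in Eq. (10) are $\pm F_\pm(s+1/s)/2$, in one order on the first leg and in the other order on the second. During the bond exchanges they lie outside $(-F_-,F_+)$.

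(c) Put $y_n=(E-V_n)/t$ and $\mathcal D=y_0y_1y_2-y_0-y_1-y_2$. Inverting the $3\times3$ Bloch matrix gives

$$
tG_{00}=\int_0^{2\pi}\frac{dk}{2\pi}\,\frac{y_1y_2-1}{\mathcal D+2\cos k}.
$$

Set $E=-V/2$, $\ell=V/t$, $r=1-\cos\delta$ and $\xi=\ell(1+2\cos\delta)$. Then $y_1y_2=-\ell r\xi/2$ and $\mathcal D=\ell(r\xi^2/4+3/2)$. For $\ell>4/3$ we have $\mathcal D>2$, and $E$ lies in the lower gap. Uniformly in $\delta$,

$$
|tG_{00}|=\frac{r|\xi|/2}{r\xi^2/4+3/2}+O(1/\ell)\le\min\Big\{\sqrt{r/6},\,\frac2{|\xi|}\Big\}+O(1/\ell).
$$

For $|\xi|\le\sqrt\ell$ we have $r=3/2-\xi/(2\ell)\to3/2$. For larger $|\xi|$ the second entry tends to zero. Thus $\liminf F_0^\pm\ge2t$. Together with $F_0^+F_0^-\le4t^2$, this proves (c). ∎

## III. Detection of the topology in cold atoms

### A. The Chern number from a finite impurity

A mid-gap level alone does not prove that a gap is topological [5]. A signed count of its crossings does, and the count is exact above the threshold (5).

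Let $N=1$ and $T_0>0$, and let $H$ be analytic in $\delta$. Fix $E$ in any gap, trivial or not, and put $D=E_c-E$. When the level of $H+F\Pi_0$ crosses $E$, call the crossing *right-sided* if the bound state satisfies

$$
\psi_1/\psi_0>2T_0/D. \tag{11}
$$

Let $N_R^\downarrow$ and $N_R^\uparrow$ count the descending and ascending right-sided crossings in one cycle. Points where the level touches $E$ without crossing are not counted.

**Theorem 2.** If $F>\max\{0,\,4t^2/D-D\}$, then

$$
C=N_R^\downarrow-N_R^\uparrow, \tag{12}
$$

and the level crosses $E$ at least $2|C|$ times.

*Proof.* Put $g(\delta)=G_{00}(E,\delta)$. Because $G_{00}$ decreases strictly with energy, the impurity has at most one level in the gap. Near a crossing, this level lies above $E$ exactly when $g>1/F$.

Equation (7) with $w=0$ shows that every gap eigenvalue of $H_R$ is a zero of $G_{00}$. Hence

$$
\beta(\delta)=\langle1|(H_R-E)^{-1}|1\rangle
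$$

is finite and analytic wherever $g\neq0$.

Take $w=-D/2$. By Eq. (8), $H_w$ can have the eigenvalue $E$ only on the set $U=\{\delta:g>1/F\}$. On $U$ this happens exactly when $1+w\beta=0$, that is, when $\beta=2/D$. The matrix element defining $\beta$ increases with energy, so the eigenvalue descends through $E$ when $\beta$ rises through $2/D$. By Lemma 1, $C$ is the net number of times that $\beta$ rises through $2/D$ on $U$.

If $U$ is the whole circle, this number is zero and there are no crossings. Otherwise $U$ is a finite union of arcs. Each arc contributes $\chi(\text{end})-\chi(\text{start})$, where $\chi=1$ if $\beta>2/D$ and $\chi=0$ otherwise.

At an endpoint the impurity has a bound state at $E$. Its equation on $n\ge1$ reads $(H_R-E)\psi=T_0\psi_0|1\rangle$, so $\psi_1=T_0\beta\psi_0$. Here $\psi_0\ne0$, since otherwise $E$ would be an eigenvalue of $H$. Thus $\chi=1$ is equivalent to Eq. (11).

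Merge any arcs that share an endpoint, since their contributions there cancel. The level ascends through $E$ at the start of each remaining arc and descends at its end, which proves Eq. (12). Each arc has two crossings and contributes at most one unit to $|C|$. ∎

The threshold cannot be lowered. Below it, the chain of Proposition 1(a) has $C=1$ and no crossing. This remains true after a small perturbation that makes the chain analytic with $T_0>0$.

The criterion can be read from the local density of states, which is the observable proposed in Ref. [3]. At a crossing, $G_{00}$ is positive on $(E_v,E]$, so $H_R$ has no spectrum there and $\beta\ge-1/(E-E_v)$. If $E$ lies in the upper two thirds of the gap, this gives $\beta\ge-2/D$. Equation (11) is then equivalent to

$$
|\psi_1|^2>(2T_0/D)^2|\psi_0|^2,
$$

which compares the weights of one spectral line on two sites.

### B. Interacting atoms

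Consider a finite ring with finite-dimensional site spaces and the number-conserving Hamiltonian

$$
K(\theta,\delta)=h_0(\delta)+K_{\rm env}(\delta)+W(\theta,\delta).
$$

The chemical potential is included, and all terms are continuous and periodic in their arguments.

- The term $h_0$ acts on site 0 and conserves its occupation $n_0\in\{0,\dots,M\}$.
- The term $K_{\rm env}$ acts on the other sites and may contain any number-conserving interaction.
- The hopping $W$ changes $n_0$ by $\pm1$, carries the boundary twist $\theta$, and satisfies $\|W\|\le\omega$.

For a spin-1/2 Hubbard superlattice, $M=2$ and $\omega=2\sqrt2\,t$.

**Theorem 3.** Suppose that $K$ has a unique ground state on the whole $(\theta,\delta)$ torus, with nonzero Chern number [19]. Let $\gamma$ be the smallest excitation gap of $K+F'n_0$ over all $\theta$, $\delta$ and $F'\in[0,F]$, with all particle numbers allowed. If $F>4M\omega$, then

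$$
\gamma\le\frac{8M\omega^2}{F-4M\omega}. \tag{13}
$$

*Proof.* We may assume $\gamma>0$. The particle number $\mathcal N$ of the ground state is then the same for all parameters. Choose $0<\eta<\gamma/2$ and $\Gamma>\omega+\omega^2/\eta$. It suffices to show that $F\le4M\Gamma$, since Eq. (13) follows by taking $\eta$ and $\Gamma$ to their limits.

Fix $\delta$, and let $e_n(F')$ be the lowest energy of $h_0+F'n_0$ at occupation $n$. Call $F'$ *good with label $n$* if $e_m-e_n\ge\Gamma$ for all $m\ne n$.

We first show that at a good $F'$ the hopping can be switched off without closing the gap. Put $A=h_0+F'n_0+K_{\rm env}$, and let $\Pi$ project onto $n_0=n$. Let $a_0\le a_1$ be the two lowest eigenvalues of $A$ in the range of $\Pi$. On the complement, $A\ge a_0+\Gamma$. Since $\Pi W\Pi=0$, for $0\le s\le1$ we have

$$
sW\ge-\eta\Pi-(\omega+\omega^2/\eta)(1-\Pi).
$$

By the min–max principle, the two lowest eigenvalues of $A+sW$ satisfy

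$$
a_0-\eta\le\lambda_0(s)\le a_0,\qquad 
\min\{a_1-\eta,\ a_0+\Gamma-\omega-\omega^2/\eta\}\le\lambda_1(s)\le a_1.
$$

At $s=1$ these bounds give $a_1-a_0\ge\gamma-\eta>\eta$. It follows that $\lambda_1(s)>a_0\ge\lambda_0(s)$ for every $s$.

In particular, $K_{\rm env}(\delta)$ has a unique ground state, and that state contains $\mathcal N-n$ particles. All good values of $F'$ at this $\delta$ therefore have the same label. The conditions defining a label are linear in $F'$, so the good values form an interval.

For $m=0,\dots,M-1$, the function $\min_{n>m}e_n-\min_{n\le m}e_n$ increases in $F'$ with slope at least 1. A value of $F'$ is good if all $M$ of these functions have modulus at least $\Gamma$. The good interval in $[0,F]$ thus has length at least $F-2M\Gamma$.

If $F>4M\Gamma$, this interval contains $F/2$ for every $\delta$. We can then raise $F'$ from 0 to $F/2$ and switch off $W$ without closing the gap anywhere on the torus. The final Hamiltonian does not depend on $\theta$, so its Chern number is zero. This is a contradiction. ∎

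The bound is independent of the ring length, the superlattice depth and the interaction strength. Once it is smaller than the clean gap, it guarantees an impurity-induced mid-gap excitation.

Its order in $F$ is optimal. Take the chain of Proposition 1(a) with $D=\Delta(F)$ and chemical potential $E+D/2$. For $F'\le F$ its single-particle levels avoid $(E,E+D)$, so $\gamma\ge\Delta(F)/2\sim2t^2/F$. We do not claim that the constant in Eq. (13) is optimal.

## IV. $Z_2$-type superlattices and line defects

Theorem 1 uses topology only through the edge property, so it extends beyond Chern numbers. Consider the spinful superlattice of Ref. [3] with spin–orbit hopping added:

$$
V_n=V\,\mathrm{diag}\big(\cos(2\pi\alpha n-\delta_0+\delta),\ \cos(2\pi\alpha n-\delta_0-\delta)\big),\qquad T_n=t_0+it_{\rm so}\sigma_y .
$$

Here $t=\sqrt{t_0^2+t_{\rm so}^2}$. The model obeys $H(-\delta)=\Theta H(\delta)\Theta^{-1}$, where $\Theta$ is time reversal and $\Theta^2=-1$.

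Graf and Porta [16] treat $C^1$ families (1) with this symmetry and with invertible, $n$-independent hopping. They do not require periodicity in $n$ or spin conservation. They prove that the bulk $Z_2$ index equals the parity of the number of edge levels crossing a gap energy for $0\le\delta\le\pi$. This holds for every time-reversal-symmetric change of the potential near the edge.

The term $w\Pi_1$ is such a change. A nontrivial index therefore implies the edge property, and we obtain the following result.

**Corollary 2.** For these families, the bounds (5) and (6) hold in every gap with nontrivial $Z_2$ index. In particular, given a gap energy and two adjacent sites, a nonmagnetic impurity with $|F|\le2t$ on one of the sites has a level at that energy for some $\delta$.

For $N>1$ this is a statement about thresholds. We do not claim that every larger strength has a level exactly at $E$. The levels are monotone in $F$, however, so a stronger impurity has moved at least one state across $E$ at that value of $\delta$.

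The same argument applies in two dimensions. Replace $\mathbb C^N$ by the Hilbert space of one lattice row, so that $F\Pi_j$ is a line defect. Disorder is allowed, and no parameter $\delta$ is needed.

If $E$ lies in the spectrum of $H_w$, take unit vectors $\psi^{(k)}$ with $(H_w-E)\psi^{(k)}\to0$. Then $\psi^{(k)}=Gf^{(k)}+o(1)$, so $\|\psi_1^{(k)}\|$ stays bounded away from zero. After rescaling, all the identities in the proof of Lemma 2 hold up to $o(1)$. Passing to the limit gives Theorem 1 again.

For a short-range Hamiltonian with a bulk gap, the Hall conductance equals the edge conductance for any local boundary condition [15]. The edge conductance vanishes if $H_w$ has a gap at $E$. A nonzero Hall conductance thus implies the edge property. Hence Eqs. (5) and (6) hold for line defects in every gapped Chern insulator whose hopping between rows connects only adjacent rows.

## V. Photonic crystals and lossless adiabatic pumping

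In a waveguide array, $\delta$ can be varied along the propagation axis [2]. Reference [3] proposed using this to carry light across the impurity. Finite strength is essential here, because an infinite impurity disconnects an infinite chain. We show that there is a passage along which the state remains bound throughout.

Let $N=1$, and let the chain be periodic in $n$ and analytic in $\delta$, with $0<T_n\le t$. This includes the off-diagonal model $T_n=t_0+V\cos(2\pi\alpha n+\delta)$ with rational $\alpha$ and $|V|<t_0$.

**Theorem 4.** Consider a gap with $C\ne0$ and half-width $D$, and let $|F|>2t^2/D$. There is a closed arc of phases on which $H+F\Pi_0$ has a simple, isolated eigenvalue that depends analytically on $\delta$. Its eigenvector has weight at least

$$
1-\kappa^2,\qquad \kappa=\frac{t^2}{|F|D-t^2}, \tag{14}
$$

on the sites $n\le-1$ at one end of the arc, and on the sites $n\ge1$ at the other end.

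*Proof.* We may take $F>0$. The other sign follows from $H\to-H$ and $\psi_n\to(-1)^n\psi_n$. Let $E$ be the center of the gap, and define $g$ and $\beta$ as in Theorem 2. Let $H_L$ be the restriction of $H$ to $n\le-1$, and let $\beta_L$ be the corresponding matrix element at site $-1$.

*Choice of the arc.* At a zero of $g$, the vector $\phi=G|0\rangle$ vanishes on site 0. Its restriction to either half-chain is therefore zero or an eigenvector with energy $E$. Any such eigenvector, extended by zero, is mapped by $E-H$ to a multiple of $|0\rangle$, so it is proportional to $\phi$. Hence $\phi$ is supported on exactly one side. Call the zero *left* or *right* accordingly.

At a left zero, $H_R$ has no eigenvalue in the gap, since $E$ is the only zero of $G_{00}$ there. Thus $\beta\le1/D$. When a right zero is approached from $g>0$, $\beta_L$ stays finite, and the identity

$$
1/g=E-V_0+T_0^2\beta+T_{-1}^2\beta_L
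$$

shows that $\beta\to+\infty$.

As in Theorem 2, $C$ is the net number of times that $\beta$ rises through $2/D$ on the set $\{g>0\}$. An arc of this set whose ends are of the same type contributes zero, and so does a full circle. Since $C\ne0$, some arc joins a left zero to a right zero. We take its closure.

*Isolation of the level.* In a periodic chain, $G_{00}(z)$ is a polynomial in $z$ divided by $\sqrt{\mathcal D(z)^2-4}$, where $\mathcal D$ is the discriminant. The radicand has simple zeros at the edges of open gaps [20]. At each edge of the instantaneous gap containing $E$, the limit of $G_{00}$ is therefore zero or infinite.

On our arc, $G_{00}$ decreases with $z$ and is nonnegative at $E$. It must tend to $+\infty$ at the lower edge, and to $0$ or $-\infty$ at the upper edge. So $G_{00}(z)=1/F$ has exactly one root between the edges. This root is a simple, isolated eigenvalue, and it is analytic in $\delta$.

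*Weights at the ends.* At an end of the arc, the site-0 component of $(E-H)\phi=|0\rangle$ gives $\|\phi\|\ge1/t$. For $0<x<D$ we have

$$
G(E-x)|0\rangle=R\phi,\qquad R=\frac{E-H}{E-x-H},\qquad r_-\le R\le r_+,\qquad r_\pm=\frac{D}{D\mp x}.
$$

The resolvent identity and $g=0$ give

$$
G_{00}(E-x)=x\langle\phi,R\phi\rangle\ge\frac{xD}{t^2(D+x)}.
$$

The right side equals $1/F$ at $x=\kappa D$, and $\kappa<1$. The level therefore lies at $E-x$ with $x\le\kappa D$, and its eigenvector is $R\phi$.

Take averages in the normalized state $\phi$. The inequality $(r_+-R)(R-r_-)\ge0$ gives the Kantorovich bound

$$
\langle R^2\rangle\le(r_++r_-)\langle R\rangle-r_+r_-\le\frac{(r_++r_-)^2}{4r_+r_-}\langle R\rangle^2 .
$$

The squared overlap of the normalized vectors $R\phi$ and $\phi$ is thus

$$
\frac{\langle R\rangle^2}{\langle R^2\rangle}\ge1-\frac{x^2}{D^2}\ge1-\kappa^2.
$$

Since $\phi$ lies entirely on one side of the impurity, this proves Eq. (14). ∎

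The arc is compact, so the level keeps a positive distance from the rest of the spectrum. Suppose the arc is traversed at constant speed in a time $\mathcal T$. Kato's adiabatic theorem [21] then shows that the initial bound state reaches the final one with probability $1-O(\mathcal T^{-2})$. This holds on the infinite chain and does not rely on a finite-size level spacing.

## VI. Summary

We have replaced the strong-impurity limit by sharp bounds at finite strength. In a topological gap, a repulsive impurity no stronger than $4t^2/D-D$ reaches the energy at distance $D$ below the upper band. The repulsive and attractive thresholds on adjacent sites have product at most $4t^2$. These bounds hold with disorder, for several channels, for $Z_2$ gaps and for line defects in Chern insulators.

For spinless chains, the first bound is also the threshold above which the crossings of one level give the Chern number exactly. In periodic chains, a finite impurity supports a passage between its two sides that is lossless in the adiabatic limit. With interactions, the scale $t^2/F$ persists. The single-particle results require a spectral gap, so they cover a confining potential only when it leaves the gap open.
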